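\documentclass[leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cpp}{\textsc{C-Planarity with Pipes}}
\newcommand{\cpe}{\textsc{C-Planarity with Embedded Pipes}}
\newcommand{\pn}[2]{\langle #1,#2\rangle}

\title{Clustered Planarity with Pipes in Small Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the memory needed to test clustered planarity when the edges between clusters are bundled into pipes. If the order of the pipes around each cluster is prescribed, the problem is complete for deterministic logarithmic space; this includes \textsc{Strip Planarity}. If the orders are free, space $O(\log n\cdot\log(\kappa+2))$ suffices whenever every cluster has at most $\kappa$ pipes or at most $\kappa$ components adjacent to two or more other clusters. In particular, the problem is $\mathsf L$-complete for every fixed~$\kappa$.
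\end{abstract}

\section{Introduction}

A \emph{flat c-graph} is a graph $G$ whose vertices are partitioned into \emph{clusters}. The \textsc{C-Planarity} problem of Feng, Cohen, and Eades~\cite{FCE} asks for a planar drawing of $G$ in which the clusters lie in disjoint disks and no edge crosses the boundary of a disk twice. The \emph{clusters-adjacency graph} $G_A$ is the simple graph that records which clusters are joined by edges. Thickening a planar drawing of $G_A$ turns its vertices into disks and its edges into \emph{pipes}. In a \emph{drawing with pipes}, $G$ is drawn without crossings, each cluster lies in its disk, and each inter-cluster edge runs once through its pipe.

In \cpe~\cite{CDPP} the embedding of $G_A$ is given, and \textsc{Strip Planarity}~\cite{ADDF} is the case in which $G_A$ is a path. Angelini and Da Lozzo~\cite{AD} introduced \cpp, where the embedding may be chosen. A connected component of a cluster is \emph{multi-edge} if it has at least two inter-cluster edges, and \emph{passing} if it is adjacent to at least two other clusters. The main algorithm of~\cite{AD} takes $O(K^{c(K-2)}n^2)$ time, where $K$ bounds the number of multi-edge components in a cluster and $c$ counts the clusters having two or more of them.

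All these problems have since been solved in polynomial time. Fulek and Kyn\v{c}l~\cite{FK} handled embedded pipes by linear algebra over $\mathbb Z_2$, and Akitaya, Fulek, and T\'oth~\cite{AFT} reduced the time to $O(n\log n)$. Fulek and T\'oth~\cite{FT} solved \textsc{C-Planarity}. Bl\"asius, Fink, and Rutter~\cite{BFR} gave a quadratic algorithm for \textsc{Synchronized Planarity}, which covers \cpp\ as well. These algorithms may rewrite the instance a linear number of times, and they store the intermediate results. Ordinary planarity, in contrast, is complete for the class $\mathsf L$ of deterministic logarithmic space~\cite{AM,Rei}. We know of no such classification for the problems with pipes, even for \textsc{Strip Planarity}.

\smallskip
{\bf Our contributions.} We prove that \cpe\ and \textsc{Strip Planarity} are $\mathsf L$-complete, with no restriction on the instance (Section~\ref{se:embedded}). For \cpp\ we give a deterministic algorithm that uses space
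\[
O\big(\log n\cdot\log(\kappa+2)\big),\qquad \kappa=\max_\mu\ \min\{d_\mu,k_\mu\},
\]
where $n$ is the size of the input, $d_\mu$ is the number of pipes of cluster $\mu$, and $k_\mu$ is its number of passing components (Section~\ref{se:pipes}). The order of the pipes may be prescribed around any set of clusters, and those clusters are left out of the maximum. Since $\kappa\le K$, the problem is $\mathsf L$-complete for every fixed $K\ge1$, whatever the value of $c$. For unrestricted instances our bound is $O(\log^2n)$; we do not prove that they can be decided in $\mathsf L$, and we do not improve the running times above.

Section~\ref{se:elim} sets up a rewriting process whose individual steps are variants of those in~\cite{BFR}. We then show how to compute the outcome of many steps without performing them in sequence. The main tool is the derivative of a map of graphs, which is due to Minc~\cite{Minc} and was applied to embedded pipes in~\cite{Sko,FK}. In Section~\ref{se:proof} we obtain the relevant part of all the iterated derivatives from connectivity queries in fiber products.

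\section{Preliminaries}

Graphs have no loops, but may have parallel edges. We write $E(v)$ for the set of edges at $v$. When vertices are deleted, their edges are kept as dangling edges. Thus an edge $uw$ is a component of $J-\{u,w\}$, and two edges at $u$ lie in the same block of $J$ if and only if they lie in the same component of $J-u$. The \emph{branches} of a node $z$ of a tree $T$ are the components of $T-z$. The \emph{median} of three leaves is the node that has them in three different branches.

\smallskip
{\bf Logarithmic space.} Undirected connectivity is in $\mathsf L$~\cite{Rei}. Hence components, blocks, a canonical spanning forest, and paths in that forest are computable in logarithmic space. So are a planar embedding, if one exists~\cite{AM,Rei}, and the triconnected components of a planar graph~\cite{DLNTW}. A \emph{parity system} is a set of equations $x=\pm y$ and $x=\pm1$ in variables with values $\pm1$; its solvability reduces to undirected connectivity. A composition of $r$ logspace maps from a fixed finite set, with intermediate results of size at most $s$, can be evaluated in space $O(r\log s)$.

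\smallskip
{\bf Blocks and bonds.} If $u$ and $w$ lie in a block $B$, the components of $B-\{u,w\}$ are the \emph{bridges} of $\{u,w\}$. The pair is a \emph{bond}, with \emph{poles} $u$ and $w$, if it has at least three bridges. Bonds are the P-nodes of the SPQR-tree of $B$. Let $\pi(u,w)$ be the partition of $E(u)$ by the components of $J-\{u,w\}$. We say that $w$ \emph{separates} three edges at $u$ if they lie in one block and in three different classes of $\pi(u,w)$; in this case $\{u,w\}$ is a bond.

The R-nodes and bonds of $B$ that contain a vertex $w$ are the inner nodes of its \emph{embedding tree}, whose leaves are the edges of $B$ at $w$. The branches at a bond correspond to its bridges. If $w$ has at most two edges in $B$, we take a star as the embedding tree. We use two standard facts~\cite{DT,BR}.
\begin{itemize}
\item[(E1)] A rotation scheme is planar if and only if it is planar on every block and no two blocks alternate around a vertex.
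\item[(E2)] The planar embeddings of a planar block are obtained by independently choosing a flip for each R-node and a cyclic order of the bridges of each bond, opposite at its two poles. The orientation of three edges at $w$ is that of the corresponding three skeleton edges at their median in the embedding tree.
\end{itemize}

{\bf Synchronized systems.} We use a variant of \textsc{Synchronized Planarity}. A \emph{system} consists of a graph $J$, a set of \emph{links}, and a parity system $\Sigma$. Each vertex of $J$ is a \emph{P-vertex} or a \emph{Q-vertex}, and P-vertices have degree at least three. Links are disjoint pairs $\{u,\bar u\}$ of P-vertices, each with an identification of $E(u)$ and $E(\bar u)$. Linked vertices are called \emph{ports}, and the \emph{degree} of a link is that of its ports.

The variables of $\Sigma$ include a variable $[abc]_v$ for every Q-vertex $v$ and ordered triple of distinct edges at $v$, the value $+1$ meaning clockwise. We require that every solution of $\Sigma$ describe a cyclic order at every Q-vertex. The system is \emph{positive} if $J$ has a planar rotation scheme in which linked ports have opposite rotations and the rotations of the Q-vertices are described by a solution of $\Sigma$. Two systems are \emph{equivalent} if both or neither are positive. The \emph{mass} of a P-vertex $v$ is $\deg v-2$, and the mass of a system is the sum over its P-vertices.

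\section{Eliminating Links}\label{se:elim}

In this section we give a condition under which a whole family of links can be removed from a system in logarithmic space.

\subsection{Decomposing and Joining}

The \emph{forest} $F(w)$ of a port $w$ is obtained from its embedding trees, one for each block at $w$, as follows. The node of a bond $\{w,u\}$ in which $u$ is a P-vertex becomes a P-vertex, denoted by $\pn wu$. All edges joining two of the other inner nodes are contracted, and the resulting nodes are Q-vertices. We regard the leaves as dangling edges. Attaching them all to a copy of $w$, the \emph{apex}, gives the \emph{cone} of $w$.

The P-vertices of $F(w)$ have total mass at most $\deg w-2$, and $\deg\pn wu\le\min\{\deg w,\deg u\}$. The components of $F(w)-\pn wu$ partition the leaves according to $\pi(w,u)$. Every inner edge of $F(w)$ is incident to a P-vertex. Hence these partitions, together with the partition of $E(w)$ into blocks, list all the splits of the trees of $F(w)$, and $F(w)$ can be built from them in logarithmic space.

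Let $A$ be a union of components of $J$. To \emph{decompose} $A$, replace it by the disjoint cones of its ports. Each apex inherits the link of its port. Further, for every bond $\{w,u\}$ between two ports, link $\pn wu$ with $\pn uw$, identifying edges that correspond to the same bridge.

\begin{lemma}\label{le:dec}
From $A$ one can compute in logarithmic space equations whose addition to $\Sigma$ makes the result of decomposing $A$ an equivalent system.
\end{lemma}

\begin{proof}
If $A$ is not planar, add a contradiction. Otherwise, call the R-nodes and the bonds with a Q-vertex as a pole \emph{controlled}. Introduce a variable for the flip of each R-node and for the orientation of each triple of bridges of a controlled bond. If three edges $a,b,c$ at $v$ lie in one block and have a controlled median, then by (E2) their orientation is a literal $\ell_v(abc)$ in these variables. Add the following equations.
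\begin{itemize}
\item[(a)] $[abc]_v=\ell_v(abc)$, if $v$ is a Q-vertex of $A$ and $a,b,c$ lie in one block.
\item[(b)] $[acd]_v=[bcd]_v$, if $v$ is a Q-vertex of $A$, edges $a,b$ lie in one block, and $c,d$ lie in another.
\item[(c)] $[a'b'c']_z=-\ell_w(abc)$, if the Q-vertex $z$ of $F(w)$ is the median of the leaves $a,b,c$, which are reached from $z$ through the edges $a',b',c'$.
\end{itemize}

Take a solution of the enlarged parity system and arbitrary orders for the uncontrolled bonds. By (a), the variables of a controlled bond describe a cyclic order, namely that of representative edges around a pole that is a Q-vertex. So (E2) gives an embedding of every block, which agrees with the solution at the Q-vertices of $A$. By (c), the variables of a new Q-vertex of $F(w)$ describe the reverse of the order of representative leaves around $w$. This is a cyclic order, so the result is a system. Give each $\pn wu$ the order that the bridges have around $u$. Then each block of the cone of $w$ is planar for exactly one rotation at the apex, which is the rotation of $w$ in the corresponding block of $A$.

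If the old system is positive, read the new variables and the orders of the bonds from a valid embedding, and give every apex the rotation of its port. The cones are planar by (E1), and all links are satisfied.

Conversely, let the new system be positive. An uncontrolled bond $\{w,u\}$ in which $w$ is a port takes its order from $\pn wu$; if $u$ is a port too, the new link makes this unambiguous. Order the remaining uncontrolled bonds arbitrarily. We obtain embeddings of the blocks of $A$ as above. At a port, use the rotation of its apex. At a Q-vertex, use the rotation given by the solution, in which no two blocks alternate by (b). At any other vertex, place the blocks side by side. By (E1) this scheme is planar, and it satisfies all the old constraints.
\end{proof}

If both ports of a link $\{u,\bar u\}$ are apexes of cones, we \emph{join} the link by deleting the apexes and fusing identified edges. This glues $F(u)$ and $F(\bar u)$ along their leaves.

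\begin{lemma}\label{le:join}
Joining a link yields an equivalent system.
\end{lemma}

\begin{proof}
Two embedded cones with opposite rotations at their apexes can be glued without changing any other rotation. Conversely, take an embedding of the glued graph and contract every tree of the two forests. The result is bipartite. For every planar embedding of a bipartite graph, there is a simple closed curve that separates the two color classes and crosses each edge exactly once~\cite[Section~2]{BFR}. Expand the trees again, and collapse either side of the curve to a point. This embeds the two cones with opposite rotations at their apexes.
\end{proof}

\subsection{Schedules and Their Outlines}

A \emph{schedule} consists of a threshold $t\ge3$ and a set of \emph{active} links of $J^0=J$. Their ports are also called active. For $k=0,1,\dots$, decompose $J^k$, set aside the cones of its inactive ports, and join its active links. The graphs produced by the joins form $J^{k+1}$. A new link $\{\pn uw,\pn wu\}$ is active if $u$ and $w$ are active and its degree is at least $t$.

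The \emph{outline} $\bar J^k$, for $k\ge1$, is obtained from $J^k$ by contracting every inner edge of a forest that is not incident to an active port. We keep the names of the forests, of their leaves, and of the active ports, and we set $\bar J^0=J$. The next lemma recovers the contracted parts at all levels at once.

\begin{lemma}\label{le:recover}
Given $\bar J^0,\dots,\bar J^N$, one can compute $J^0,\dots,J^{N+1}$ in logarithmic space.
\end{lemma}

\begin{proof}
We have to find $F(u_k)$ for each active port $u_k$ of $J^k$. The partition of $E(u_k)$ into blocks can be read from the outline. So it suffices, for each triple $\tau_k\subseteq E(u_k)$ in one block, to decide whether a P-vertex $w$ of $J^k$ separates it, and if so to compute $\pi(u_k,w)$.

\emph{Tracing the triple back.} For $j=k,\dots,0$, let $c_j$ be the median of $\tau_j$ in the canonical spanning forest of $\bar J^j-u_j$. If $j\ge1$, then $c_j$ belongs to the contracted forest of an active port of $J^{j-1}$, which we call $u_{j-1}$. Three edges at $c_j$ lead towards $\tau_j$. Beyond each of them choose the first leaf of that contracted forest, and let $\tau_{j-1}$ be the resulting triple. Each step keeps only a constant number of names, so the whole sequence is computable in logarithmic space.

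Suppose that a P-vertex $w$ of $J^j$ separates $\tau_j$. Then $w$ is the median of $\tau_j$ in every subtree of $J^j-u_j$ that contains $\tau_j$. For $j=0$ this gives $w=c_0$. For $j\ge1$, apply it to the tree obtained by undoing the contractions in the spanning tree. It follows that $w$ is the median of $\tau_{j-1}$ in $F(u_{j-1})$. Thus $w=\pn{u_{j-1}}{w'}$ for a P-vertex $w'$ that separates $\tau_{j-1}$.

Consequently, a P-vertex separates $\tau_k$ if and only if $w_0=c_0$ is a P-vertex and, for $j=0,\dots,k$ in turn, $w_j$ separates $\tau_j$, where $w_{j+1}=\pn{u_j}{w_j}$. If the tests up to $j-1$ succeed, then $w_j$ exists and is the median of $\tau_{j-1}$. Its image in the outline is therefore $c_j$.

\emph{Performing the tests.} We define graphs $\Gamma_j$ with a terminal for each edge of $E(u_j)$. If the tests up to $j-1$ succeed, the components of $\Gamma_j$ will induce $\pi(u_j,w_j)$ on the terminals. Let $\Gamma_0=J-\{u_0,c_0\}$, with the dangling edges at $u_0$ as terminals.

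For $j\ge1$, let $T$ be the component of $F(u_{j-1})-u_j$ that contains $w_j$; it is a whole tree if $u_j$ is not in the tree of $w_j$. The image of $T$ in the outline is determined by $c_j$. The subtree $T$ meets the rest of $J^j$ only in its leaves and in at most one edge $g$ of $F(u_{j-1})$ that ends at $u_j$. To obtain $\Gamma_j$, delete $u_j$ and the vertices of the image of $T$ from $\bar J^j$, and add $\Gamma_{j-1}$. Connect each leaf of $T$ to the terminal of $\Gamma_{j-1}$ with the same name. If $g$ exists, connect it to the terminal of a leaf that lies in the same tree but outside $T$. The terminals of $\Gamma_j$ are the dangling edges at $u_j$.

By induction, $\Gamma_{j-1}$ describes the components of $F(u_{j-1})-w_j$. The components of $T-w_j$ are their intersections with $T$, and $g$ lies in the one containing the leaves of its tree outside $T$. Hence $\Gamma_{j-1}$ makes exactly the connections that $T-w_j$ makes. The contractions outside $T$ do not affect connectivity, so $\Gamma_j$ is as claimed.

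The graph $\Gamma_j$ consists of $j+1$ layers, each written down directly from the outlines and the traced sequence. All the tests, and the partition $\pi(u_k,w_k)$, are thus given by connectivity queries in graphs constructible in logarithmic space.
\end{proof}

\begin{lemma}\label{le:run}
Let a system of mass $m$, a schedule, and its outlines up to level $N=(m+1)^2$ be given. One can compute in logarithmic space an equivalent system whose graph consists of the cones of the inactive ports of $J^0,\dots,J^k$, for some $k\le N$. It has mass at most $2m$ and $O(m)$ edges.
\end{lemma}

\begin{proof}
Let $a_j$ be the number of active ports of $J^j$ and $m_j$ their total mass. Let $n_j$ be the mass of the other P-vertices of $J^j$. Then $m_{j+1}+n_{j+1}\le m_j$. If $m_{j+1}=m_j$, the forest of every active port of $J^j$ contains an active port, so $a_{j+1}\ge a_j$. Since $a_j\le m_j\le m$, there is a $k\le N$ with $m_{k+1}=m_k$ and $a_{k+1}=a_k$. Each forest in $J^{k+1}$ is then a star centered at an active port. So $J^{k+1}$ is a possibly empty union of \emph{dipoles}, that is, pairs of vertices joined by parallel edges. The links arrange them into closed chains, which are independent of the rest of the system.

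Going once around a chain permutes the edges of a dipole. Both a dipole and a link reverse the rotation. Hence the chain is realizable if and only if this permutation preserves some cyclic order, that is, if and only if all its cycles have the same length (compare~\cite{FT,BFR}).

Compute the graphs $J^j$ by Lemma~\ref{le:recover}. Output the cones set aside, their links, $\Sigma$, and the equations of Lemma~\ref{le:dec} for each of $J^0,\dots,J^k$. Add a contradiction if some chain is not realizable. Equivalence follows from Lemmas~\ref{le:dec} and~\ref{le:join}. Finally, $\sum_j n_j\le m$, and a cone has at most twice the mass of its apex and size linear in that mass.
\end{proof}

\subsection{Outlines from Derivatives}\label{se:der}

Let $H$ be a simple graph. A \emph{graph over $H$} is a graph $X$ with a homomorphism to $H$; the images of its vertices and edges are their \emph{labels}. The \emph{directions} of a vertex are the labels of its edges. The \emph{derivative} $X'$ is the following graph over the line graph $H'$ of $H$. For each edge $e$ of $H$, the connected components of the subgraph formed by the edges labeled $e$ are the vertices of $X'$ labeled $e$. For each vertex $v$ of $X$ and each two directions $e,f$ of $v$, an edge labeled $\{e,f\}$ \emph{arises from} $v$; it joins the two corresponding components containing $v$. We write $X^{(k)}$ for the $k$-th derivative, a graph over $H^{(k)}$.

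Derivatives can grow exponentially, but we only need their \emph{clean} part. All vertices and edges of $X$ are clean. An edge of $X^{(k+1)}$ is clean if it arises from a clean vertex with exactly two directions. A vertex of $X^{(k+1)}$ is clean if all the vertices it contains are clean and have at most two directions. Note that every edge at a clean vertex is clean. A \emph{cap} is a clean vertex with exactly one direction. The following theorem is proved in Section~\ref{se:proof}.

\begin{theorem}\label{th:der}
Given a graph $X$ over $H$ and a number $N$ in unary, one can compute in logarithmic space the clean vertices and edges of $X^{(0)},\dots,X^{(N)}$, their incidences, the vertex from which each clean edge arises, and the equalities and incidences between their labels.
\end{theorem}

Fix a schedule with threshold $t$ and a graph $X$ over $H$. We consider two cases. In the \emph{rooted} case, set $Z=\{\infty\}$. In the \emph{linear} case, set $Z=\emptyset$ and assume that $H$ has maximum degree at most two; then so has every $H^{(k)}$, and everything is clean. An edge of $H^{(k)}$ is \emph{thick} if it is the label of at least $t-|Z|$ clean edges. Both ends of a thick edge of $H^{(k+1)}$ are thick edges of $H^{(k)}$. We say that $X^{(k)}$ \emph{models} $J^k$ if the following hold.
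\begin{itemize}
\item[(M1)] The active links are pairs $\{u_{e,a},u_{e,b}\}$, one for each thick edge $e=ab$ of $H^{(k)}$. The edges at these ports are the clean edges labeled $e$ and the elements of $Z$.
\item[(M2)] In the partition of $E(u_{e,a})$ into blocks, the edges of each cap with label $a$ and direction $e$ form one class. All remaining edges, if any, form one further class.
\item[(M3)] The bonds between active ports with at least $t$ bridges are exactly the pairs $\{u_{e,a},u_{f,a}\}$ with $\{e,f\}$ thick. Such a bond has one bridge for each clean vertex with directions exactly $e,f$, and this bridge meets the two ports in precisely the edges of that vertex. In the rooted case there is one more bridge, which contains both edges $\infty$.
\end{itemize}

\begin{lemma}\label{le:model}
If $X^{(k)}$ models $J^k$, then $X^{(k+1)}$ models $J^{k+1}$.
\end{lemma}

\begin{proof}
Condition (M1) at level $k+1$ follows from (M3) at level $k$, on naming the additional bridge $\infty$. Fix a thick edge $e=ab$ of $H^{(k)}$, and let $J_e$ be obtained by gluing $F_a=F(u_{e,a})$ and $F_b=F(u_{e,b})$.

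Call a vertex $v$ of $X^{(k)}$ with direction $e$ \emph{exposed} if it is a cap, or if it is clean with directions exactly $e,f$ and $\{e,f\}$ is thick. By (M2) and (M3), the edges of such a $v$ labeled $e$ are exactly the leaves of a subtree $T_v$ of $F_a$ or $F_b$. This subtree is a whole tree or a branch of an active port. It contains no active port. Indeed, such a port would have two branches inside $T_v$, and one of them would be of the form $T_{v'}$. Then $v'=v$, and no leaf would be left for the other branch.

Let $R_a$ be what remains of $F_a$ after deleting the active ports and the subtrees $T_v$, and define $R_b$ likewise. The leaves of $R_a$ are the elements of $Z$ and the clean edges whose end labeled $a$ is not exposed. In the rooted case, $R_a$ is the intersection of the tree containing the leaf $\infty$ with the $\infty$-branches of all active ports of $F_a$. It is therefore connected, and it contains the edge $\infty$ of each of these ports. In the linear case, $F_a$ has at most one active port. If it has one, $R_a$ is empty, and otherwise $R_a$ is connected or empty.

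Consider a vertex $y$ of $X^{(k+1)}$ labeled $e$. All vertices contained in $y$ are exposed if and only if $y$ is clean and all its directions are thick. In that case the subtrees $T_v$, with $v\in y$, form a component $D_y$ of $J_e$ minus the active ports. It is attached to these ports by precisely the edges of $X^{(k+1)}$ at $y$. Otherwise, follow a path in $y$ from an exposed vertex $v$ to the first vertex that is not exposed. Its edges are clean, so it connects $T_v$ to $R_a$ or $R_b$ while avoiding the active ports.

In the rooted case, $R_a$ and $R_b$ share the leaf $\infty$. So, besides the $D_y$, there is exactly one component of $J_e$ minus the active ports, and it contains the edge $\infty$ of every active port. After deleting only one active port, the $D_y$ attached to no other port stay separate, and everything else is connected. After deleting two, the $D_y$ attached to no third port stay separate, and everything else is connected. These statements give (M2) and (M3).

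In the linear case, if $J_e$ has two active ports, then the $D_y$ are the only components. Those attached to both ports are the bridges, and those attached to one come from caps. If $J_e$ has one active port, say in $F_a$, then $R_a$ is empty, and all edges of that port not belonging to caps are connected to $R_b$. Again (M2) and (M3) hold.
\end{proof}

\begin{theorem}\label{th:elim}
Given a system, a schedule, and a graph $X$ that models $J^0$, the system described in Lemma~\ref{le:run} can be computed in logarithmic space.
\end{theorem}

\begin{proof}
The contracted forest of an active port is determined by its partition into blocks and by the partitions at the active ports it contains. By Lemma~\ref{le:model}, conditions (M2) and (M3) express these partitions through the data of Theorem~\ref{th:der}. So the outlines are computable in logarithmic space, and Lemma~\ref{le:run} applies.
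\end{proof}

\section{C-Planarity with Embedded Pipes}\label{se:embedded}

We translate both problems into systems at once. Consider a flat c-graph in which the cyclic order of the pipes is \emph{prescribed} around some clusters and \emph{free} around the others.

For each cluster $\mu$, build a graph $J_\mu$ from $G[\mu]$. For each neighbor $\nu$ of $\mu$ in $G_A$, add a vertex $p_{\mu\nu}$ and let all edges from $\mu$ to $\nu$ end there. Add a \emph{hub} $h_\mu$ and join it to each $p_{\mu\nu}$ by an edge named $\infty$. Let $J$ be the disjoint union of the graphs $J_\mu$ and of $G_A$.

Link $p_{\mu\nu}$ with $p_{\nu\mu}$ if their degree is at least three. If $\mu$ is free and $d_\mu\ge3$, link $h_\mu$ with the vertex $\mu$ of $G_A$. If $\mu$ is prescribed, make $\mu$ and $h_\mu$ Q-vertices, and let $\Sigma$ fix their rotations to the prescribed order and to its reverse, respectively. All other vertices of degree at least three are P-vertices. The schedule has $t=3$, and its active links are the links $\{p_{\mu\nu},p_{\nu\mu}\}$.

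\begin{lemma}\label{le:red}
This system is positive if and only if the c-graph has a drawing with pipes that respects the prescribed orders. Further, a rooted model of $J^0$ is computable in logarithmic space.
\end{lemma}

\begin{proof}
Given a drawing with pipes, keep the disk of $\mu$ and draw outside it the star formed by $h_\mu$ and the vertices $p_{\mu\nu}$. This embeds $J_\mu$ with the required rotations. Conversely, embed $J_\mu$ on the sphere and remove a thin neighborhood of this star. What remains is a disk. The edges towards each $\nu$ leave it consecutively, in the order obtained by cutting the rotation of $p_{\mu\nu}$ at $\infty$, and these groups are ordered according to the rotation of $h_\mu$. Place the disks according to the embedding of $G_A$. As $p_{\mu\nu}$ and $p_{\nu\mu}$ have opposite rotations, the edges can be completed inside the pipes without crossings.

Let $H=G_A$, and obtain $X$ from $G$ by shrinking every component of every cluster to a vertex. The thick edges are the pipes with at least two edges, which gives (M1). In $J_\mu-p_{\mu\nu}$, a component of $\mu$ is connected to the hub if and only if it is adjacent to a cluster other than $\nu$. This gives (M2). Deleting $p_{\mu\nu}$ and $p_{\mu\nu'}$ gives (M3) in the same way.
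\end{proof}

\begin{theorem}\label{th:embedded}
\cpe\ and \textsc{Strip Planarity} are $\mathsf L$-complete under $\mathsf{NC}^1$ reductions. Hardness holds already for planar graphs with two clusters.
\end{theorem}

\begin{proof}
If all clusters are prescribed, every port of $J^0$ is active. Since $t=3$, the same holds at all levels. So Theorem~\ref{th:elim} returns a system with an empty graph, and it only remains to solve its parity system.

For hardness, we reduce from deciding whether two vertices $s_1,s_2$ of a forest are connected, which is $\mathsf L$-complete~\cite{CM}. Take $K_5$ minus an edge $ab$. Replace another edge $xy$ by the forest and the edges $xs_1$ and $ys_2$. This is the first cluster. The second consists of a pendant neighbor of $a$ and a pendant neighbor of $b$. The resulting graph is planar. It has a drawing with pipes if and only if the first cluster can be drawn with $a$ and $b$ on a common face. This holds if and only if $s_1$ and $s_2$ are not connected.
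\end{proof}

If $G_A$ is omitted from $J$, the same proof works for an arbitrary rotation scheme of $G_A$, planar or not. In the terminology of~\cite{AFT}, we obtain the following.

\begin{corollary}
Deciding whether a simplicial map from a graph to a graph embedded in an orientable surface is a weak embedding is $\mathsf L$-complete.
\end{corollary}

\section{C-Planarity with Pipes}\label{se:pipes}

Let $\kappa$ be the maximum of $\min\{d_\mu,k_\mu\}$ over the free clusters, or zero if there are none. We first bound the degree of the links in terms of $\kappa$, and then halve it repeatedly.

\begin{lemma}\label{le:kappa}
The system of Section~\ref{se:embedded} can be transformed in logarithmic space into an equivalent system with $O(n)$ edges whose links have degree at most $\kappa+1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{le:red} and Theorem~\ref{th:elim}. The inactive ports of $J^0$ are the vertices $h_\mu$ and $\mu$, for $\mu$ free with $d_\mu\ge3$. A bond $\{h_\mu,p_{\mu\nu}\}$ has at most $d_\mu$ bridges. Each of them, except the edge $\infty$, meets its own passing component. So this bond has at most $\kappa+1$ bridges.

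Every inactive port of $J^1$ comes from such a bond, and every inactive port of a later level has degree at most that of an inactive port of the level before. Hence the only links of the resulting system that may have degree above $\kappa+1$ are the links $\{h_\mu,\mu\}$ and the links $\{\pn\mu\nu,\pn\nu\mu\}$ that come from bonds of $G_A$.

Join each link $\{h_\mu,\mu\}$, obtaining a graph $A_\mu$ from $F(h_\mu)$ and $F(\mu)$. Decompose all the graphs $A_\mu$. The ports $\pn\mu\nu$ are now apexes, and we join their links too. The size remains linear, and every link created in these steps comes from a bond between two ports of some $A_\mu$.

If a pole of this bond lies in $F(h_\mu)$, its degree is at most $\kappa+1$. Otherwise both poles lie in $F(\mu)$. At most one bridge connects them within that forest. Every other bridge passes through a tree of $F(h_\mu)$ with at least two leaves, and different bridges use different trees. These trees correspond to components of $J_\mu-h_\mu$ with at least two vertices $p_{\mu\nu}$, each of which contains a passing component. So there are at most $\min\{d_\mu,k_\mu\}\le\kappa$ of them.
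\end{proof}

\begin{lemma}\label{le:halve}
A system of mass $m$ whose links have degree at most $\Delta$, where $\Delta\ge3$, can be transformed in logarithmic space into an equivalent system of mass at most $6m$, with $O(m)$ edges, whose links have degree at most $\lfloor\Delta/2\rfloor+1$.
\end{lemma}

\begin{proof}
Let $t=\lfloor\Delta/2\rfloor+2$. Replace each link of degree at least $t$ by three links in series, separated by two new dipoles. This gives an equivalent system of mass at most $3m$. Declare these links active.

Call a bond \emph{heavy} if both its poles are active and it has at least $t$ bridges. Since $2(t-2)>\Delta-2$, the bound on the mass of a forest shows that each port lies in at most one heavy bond. Let $H$ have a vertex for each heavy bond, a vertex for each active port in no heavy bond, and an edge for each active link. Then $H$ has maximum degree at most two, and it is simple because of the dipoles.

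We define a graph $X$ over $H$. For a heavy bond $\{u,w\}$, its vertices are the bridges of the bond, the other blocks at $u$, and the other blocks at $w$. For a single port $u$, they are the blocks at $u$. For each active link $\{u,\bar u\}$, every element of $E(u)=E(\bar u)$ is an edge of $X$, joining the bridge or block that contains it at $u$ to the one that contains it at $\bar u$. Conditions (M1)--(M3) for the linear case hold by construction, so Theorem~\ref{th:elim} applies.

Every inactive port has degree less than $t$. This holds at level zero. An inactive port $\pn uw$ of a later level either has degree less than $t$ by definition, or $w$ is an inactive port and $\deg\pn uw\le\deg w$. Finally, no vertex of a cone has larger degree than its apex.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
\cpp\ can be decided in deterministic space $O(\log n\cdot\log(\kappa+2))$, even if the order of the pipes is prescribed around an arbitrary set of clusters.
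\end{theorem}

\begin{proof}
Apply Lemma~\ref{le:kappa}, and then apply Lemma~\ref{le:halve} until no link is left. Each application at least halves $\Delta-2$, so there are $r=O(\log(\kappa+2))$ of them. A final decomposition leaves only a parity system, which we solve. Every intermediate graph has $O(6^rn)=n^{O(1)}$ edges, and each round adds a number of equations polynomial in the size of its graph. We have thus composed $r+O(1)$ logspace maps with results of polynomial size.
\end{proof}

\begin{corollary}
\cpp\ is $\mathsf L$-complete for every fixed $\kappa\ge0$ and for every fixed $K\ge1$. It is also in $\mathsf L$ when $G_A$ has bounded degree or is triconnected.
\end{corollary}

\begin{proof}
The parameter $\kappa$ is bounded by $K$ and by the maximum degree of $G_A$. If $G_A$ is triconnected, its embedding is unique up to reflection and may be prescribed. The hard instances of Theorem~\ref{th:embedded} have $\kappa=0$ and $K=1$.
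\end{proof}

\begin{corollary}\label{co:flat}
\textsc{C-Planarity} of flat c-graphs with at most $K$ multi-edge components per cluster can be decided in deterministic space $O(\log n\cdot\log(K+2))$.
\end{corollary}

\begin{proof}
Subdivide every inter-cluster edge by a vertex that forms a new cluster. Each pipe now carries one edge, so a drawing with pipes exists if and only if the original c-graph is c-planar. The passing components of an old cluster are its multi-edge components, and a new cluster has one component.
\end{proof}

\section{Proof of Theorem~\ref{th:der}}\label{se:proof}

We first show that a label at any level can be represented by a path, and that the vertices with this label are then components of a product. We then find polynomially many paths that represent all the labels we need.

A \emph{morphism} of graphs over $H$ is a homomorphism that preserves labels. It induces a morphism of the derivatives. The components of a graph $Y$ that have an edge correspond bijectively to the components of $Y'$, compatibly with morphisms. The derivative of a path with an edge is a shorter path, whose vertices are the maximal runs of equally labeled edges. The derivative of a cycle is a cycle or a single vertex. We regard walks and closed walks in $X$ as morphisms from paths and cycles.

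The \emph{rank} of a path $I$ over $H$ is the number $k$ for which $I^{(k)}$ is a single vertex. We denote the label of this vertex by $\lambda(I)$. The \emph{product} $Y\times X$ consists of the pairs of vertices and the pairs of edges with equal labels. A component of $I\times X$ is \emph{full} if it projects onto $I$.

\begin{lemma}\label{le:prod}
We have $(Y\times X)'=Y'\times X'$, compatibly with the projections. If $I$ has rank $k$, a component $C$ of $I\times X$ is full if and only if $C^{(k)}$ is nonempty. The full components correspond bijectively to the vertices of $X^{(k)}$ labeled $\lambda(I)$.
\end{lemma}

\begin{proof}
Let $c$ and $d$ be vertices of $Y'$ and $X'$ with the same label $e$. Two edges of $c\times d$ share a vertex if they agree in one coordinate and share a vertex in the other. So $c\times d$ is connected, and it projects onto both $c$ and $d$. These products are therefore the vertices of $(Y\times X)'$ labeled $e$. A vertex of $Y\times X$ has directions $e$ and $f$ exactly when both its coordinates do, so the edges correspond too.

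We prove the second statement by induction on $k$; it is trivial for $k=0$. Let $k\ge1$. If $C$ is full, the connected graph $C'$ covers all vertices of the path $I'$, and so it is full. If $C'$ is full, every run $c$ of $I$ occurs in a vertex $c\times d$ of $C'$, and so $C$ is full. Now apply the induction hypothesis to $I'\times X'$.

Finally, $(I\times X)^{(k)}=I^{(k)}\times X^{(k)}$ has no edges, and it has one vertex for each vertex of $X^{(k)}$ labeled $\lambda(I)$.
\end{proof}

Write $x(I,C)$ for the vertex that corresponds to a full component $C$. The \emph{descendants} of a vertex of a derivative are the vertex itself, the vertices it contains, the vertices these contain, and so on.

\begin{lemma}\label{le:query}
The rank of a path is computable in logarithmic space. For paths $I,\tilde I$ with full components $C,\tilde C$, one can decide in logarithmic space whether $x(I,C)$ is a descendant of $x(\tilde I,\tilde C)$. One can also decide whether $\lambda(I)$ equals $\lambda(\tilde I)$ or is one of its ends.
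\end{lemma}

\begin{proof}
Let $I_0$ be the prefix of a path $I$ that omits its last edge and vertex. By induction, $I_0^{(j)}$ is a prefix of $I^{(j)}$ that omits at most one vertex. So the rank of $I$ exceeds that of $I_0$ by zero or one. Let $D$ be the component of $I\times I_0$ containing the diagonal copy of $I_0$. There are morphisms $I_0\to D\to I_0$, so $D^{(j)}$ is nonempty exactly when $I_0^{(j)}$ is. By Lemma~\ref{le:prod}, the two ranks are equal if and only if $D$ is full. The rank of a path is thus the number of its prefixes that fail this connectivity test.

Let $I$ have rank $k$ and $\tilde I$ rank $\tilde k\ge k$. For $j<\tilde k$, the graph $\tilde C^{(j)}$ is the union of the vertices $c\times d$ of $\tilde C^{(j+1)}$, and each of these projects onto $d$. By downward induction, the projection of $\tilde C^{(k)}$ to $X^{(k)}$ has as its vertices exactly the descendants of $x(\tilde I,\tilde C)$ at level $k$. Apply Lemma~\ref{le:prod} to $I\times(\tilde I\times X)$. We find that $x(I,C)$ is such a descendant if and only if this product has a full component whose projections to $I\times X$ and $\tilde I\times X$ lie in $C$ and $\tilde C$.

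If $\tilde k=k$, then $\tilde I^{(k)}$ is a single vertex labeled $\lambda(\tilde I)$. If $\tilde k=k+1$, it is a path all of whose edges are labeled $\lambda(\tilde I)$. So the two questions about labels ask, in these respective cases, whether $I\times\tilde I$ has a full component.
\end{proof}

Fix a spanning forest of $X$. A \emph{basic walk} is a single vertex or a fundamental cycle traversed $N+1$ times. Let $\mathcal W$ consist of all walks formed by a basic walk, a path of the spanning forest, and another basic walk. This family can be listed in logarithmic space.

\begin{lemma}\label{le:cover}
For $k\le N$, every clean edge $b$ of $X^{(k)}$ is traversed by $W^{(k)}$ for some $W\in\mathcal W$.
\end{lemma}

\begin{proof}
\emph{Case 1: $b$ is not a cut-edge.} We show that a basic walk suffices. Let a clean edge of $X^{(j+1)}$ arise from a vertex $v$ with directions $e,f$, and let $C$ be a closed walk in $X^{(j)}$. Then $C'$ traverses this edge once for each visit to $v$ at which the label changes. Modulo two, this is the number of traversals by $C$ of edges at $v$ labeled $e$, and these edges are clean. By induction, there is a set $S$ of edges of $X$ with the following property: for every closed walk $C$ in $X$, the number of traversals of $b$ by $C^{(k)}$ has the parity of the number of traversals of $S$ by $C$.

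Every closed walk in a derivative $Y'$ is the derivative of a closed walk in $Y$. To see this, replace each visit to a vertex $c$, between edges arising from $v$ and $v'$, by a walk in $c$ from $v$ to $v'$ with at least one edge. A cycle through $b$ therefore lifts to a closed walk in $X$ that meets $S$ an odd number of times. Since the fundamental cycles span the cycle space, some fundamental cycle $C$ also meets $S$ oddly. Then $C^{(k)}$ is a cycle that traverses $b$.

If a path winds $r$ times around a cycle whose derivative is a cycle, then its derivative winds at least $r-1$ times around the latter. So the $k$-th derivative of the basic walk of $C$ traverses $b$.

\emph{Case 2: $b$ is a cut-edge.} For a set $L$ of vertices of $X^{(j)}$, with $j\ge1$, let $L^{\downarrow}$ consist of the non-isolated vertices of $X^{(j-1)}$ all of whose edges lie in members of $L$. Disjoint sets $L,R$ give disjoint sets $L^\downarrow,R^\downarrow$. Moreover,
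\[
\text{if a walk has an edge and visits $L^\downarrow$, then its derivative visits $L$.}\tag{$*$}
\]

Let $L_j$ be a side of a clean cut-edge $b_j$ of $X^{(j)}$, with $j\ge1$, and let $b_j$ arise from $v$. Choose an edge $b_{j-1}$ at $v$ that lies in the end of $b_j$ belonging to $L_j$. This edge is clean. If it is not a cut-edge, Case~1 gives a basic walk $\alpha$ such that $\alpha^{(j-1)}$ traverses it, and hence $\alpha^{(j)}$ visits $L_j$. Otherwise, let $L_{j-1}$ be its side not containing $v$. The edges incident to $L_{j-1}$ form a connected graph in which $v$ has only one edge. The image of its derivative is connected, meets $L_j$, and avoids $b_j$. Thus $L_{j-1}\subseteq L_j^\downarrow$.

Starting with one side $L_k$ of $b$, this gives sets $L_k,\dots,L_i$ and a basic walk $\alpha$ such that $\alpha^{(i)}$ visits $L_i$. If we reach $i=0$, we let $\alpha$ be a vertex of $L_0$. The other side gives sets $R_k,\dots,R_{i'}$ and a basic walk $\beta$. Assume $i'\le i$. The walks $\alpha$ and $\beta$ lie in the same component of $X$, so some $W\in\mathcal W$ contains both.

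The walk $W^{(i)}$ visits $L_i$. In particular it is nonempty, so $W^{(j)}$ has an edge for all $j<i$. Since $W^{(i')}$ visits $R_{i'}$, it follows from $(*)$ that $W^{(i)}$ visits $R_i$. For $j\ge i$ the sets $L_j$ and $R_j$ are disjoint, so a walk that visits both has an edge. Applying $(*)$ repeatedly, we see that $W^{(k)}$ visits $L_k$ and $R_k$. It therefore traverses $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:der}]
Call a vertex of a derivative of $X$ \emph{listed} if its label is $\lambda(I)$ for a subwalk $I$ of a walk in $\mathcal W$. By Lemma~\ref{le:prod}, the listed vertices are the vertices $x(I,C)$, and there are polynomially many pairs $(I,C)$. By Lemma~\ref{le:query}, we can find their levels, remove duplicates, compare their labels, and test the descendant relation, all in logarithmic space.

Every subpath of the derivative of a path is the derivative of a subpath. So the label of every vertex of a derivative of such a subwalk $I$ is $\lambda(I_0)$ for a subwalk $I_0$ of $I$. This has two consequences. First, descendants of listed vertices are listed. Second, by Lemma~\ref{le:cover}, every vertex of $X^{(k+1)}$ that contains a clean edge is listed, for $k\le N$. All vertices of $X$ are listed too. Hence every clean vertex up to level $N$ is listed, and so are the vertices of the next level that contain it, one for each of its directions.

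A listed vertex $y$ of level at most $N$ is clean if and only if no proper descendant of $y$ is contained in three listed vertices of the next level. Indeed, if $y$ is clean, its proper descendants have at most two directions. If it is not, take a proper descendant of lowest level with at least three directions. That descendant is clean, so all the vertices containing it are listed.

We can thus select the clean vertices. The clean edges at positive levels correspond to the clean vertices with two directions at the level before, and their ends are the two vertices containing these. Their labels are the pairs of labels of their ends. This provides all the required data.
\end{proof}

\section{Conclusions and Open Problems}

Testing for a drawing with embedded pipes has the same complexity as testing planarity: it is $\mathsf L$-complete. The same holds for free pipes when $\kappa$ is bounded, and in general the space grows by a factor of $O(\log(\kappa+2))$.

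The main open question is whether this factor can be removed. By the reduction in Corollary~\ref{co:flat}, this would put \textsc{C-Planarity} of all flat c-graphs in $\mathsf L$. The obstacle for our method is that, with free orders, several bridges of one bond may be connected only through other active ports. A rooted model allows one such bridge, and a linear model allows none.

Our algorithms only decide whether a drawing exists. We also ask whether the order of the edges inside each pipe can be constructed within the same space bounds.

\end{document}
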